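\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{motivic}{Motivic Master Theorem}
\newtheorem*{lorentzian}{Lorentzian Master Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
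\newcommand{\bT}{\mathbf{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}

\title[Motivic and Lorentzian master theorems]{Motivic and Lorentzian master theorems\\ for zeta functions of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferroni and Vecchi wrote the Taylor coefficients of the topological zeta function of a matroid, and of its M\"obius transform, as sums over words. We strengthen their Master Theorem in two ways. We lift it to the motivic zeta function, with one variable per element and without the matroid axioms. We then show that the coefficients of the topological specialization form Lorentzian polynomials exactly when the rank function is submodular. As an application, the unsigned Taylor coefficients $a_m$ of the topological zeta function of a loopless matroid of rank at least two satisfy the optimal inequalities $1<a_m^2/(a_{m-1}a_{m+1})<1+1/m$. We also prove optimal inequalities for the M\"obius transform, and we characterize geometric lattices by log-concavity.
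\end{abstract}

\maketitle

\section{Introduction}

Van der Veer \cite{vdV} extended the Denef--Loeser topological zeta function from hyperplane arrangements to matroids. Jensen, Kutler, and Usatine \cite{JKU} obtained this function $Z^{\mathrm{top}}_\M(s)$ as a limit at $q=1$ of a finer invariant, the motivic zeta function $Z_\M(q,T)$. The Master Theorem of Ferroni and Vecchi \cite{FV} states that, for a loopless matroid $\M$ on $E$,
\begin{equation}\label{eq:FV}
Z^{\mathrm{top}}_\M(s)=\sum_{m\ge0}(-s)^m\sum_{\be\in E^m}\prod_{j=1}^m\frac1{r_j(\be)},
\qquad r_j(\be):=\rk\{e_1,\dots,e_j\},
\end{equation}
and that the M\"obius transform $Y^{\mathrm{top}}_\M(s)$ of \cite{MMS} is the part of this sum indexed by spanning words. In particular, the Taylor coefficients alternate in sign. In this paper we prove a motivic form of \eqref{eq:FV}, and we strengthen the statement about signs to Alexandrov--Fenchel inequalities among the coefficients.

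We work in the following generality. A \emph{ranked closure system} $\M$ on a finite set $E$ consists of a family $\cL(\M)$ of subsets of $E$, called flats, which contains $\varnothing$ and $E$ and is closed under intersection, together with a strictly increasing function $\rk\colon\cL(\M)\to\NN=\{0,1,\dots\}$ with $\rk\varnothing=0$. We write $\cl(S)$ for the smallest flat containing $S$, and put $\rk S=\rk\cl(S)$ and $r=\rk E$. The restriction $\M|S$ has the flats $F\cap S$ and the restricted rank function. Loopless polymatroids are the systems for which $\rk$ is submodular on $2^E$. All our matroids and polymatroids are loopless. Every finite graded atomic lattice is also an example, with $E$ its set of atoms.

Let $\mu$ be the M\"obius function of $\cL(\M)$, and let $\chi_{\M/F}(q)=\sum_{G\ge F}\mu(F,G)q^{r-\rk G}$. Take variables $\bT=(T_e)_{e\in E}$ and write $\bT^S=\prod_{e\in S}T_e$.

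\begin{definition}\label{def:Z}
The \emph{motivic zeta function} of $\M$ and its \emph{M\"obius transform} are the rational functions $Z_\M,Y_\M\in\mathbb Q(q,\bT)$ that equal $1$ if $E=\varnothing$, and otherwise satisfy
\[
Z_\M=\frac{1}{q^r-\bT^E}\sum_{\substack{F\in\cL(\M)\\F\ne E}}\chi_{\M/F}(q)\,\bT^FZ_{\M|F},
\qquad
Y_\M=\sum_{F\in\cL(\M)}\mu(F,E)\,Z_{\M|F}.
\]
We denote by $\cZ_\M(q;\bx)$ and $\cY_\M(q;\bx)$ the same functions in the variables $x_e=\frac{T_e-1}{q-1}$.
\end{definition}

For a matroid, setting every $T_e=T$ gives the function $Z_\M(q,T)$ of Jensen, Kutler, and Usatine, by \cite[Theorem~1.12 and Proposition~3.3]{JKU}. In the variables $q,\bx$, the polynomials $q^r-\bT^E$ and $\chi_{\M/F}(q)$, for $F\neq E$, are divisible by $q-1$. At $q=1$ the quotients are $r-\sum_ex_e$ and the value $\overline\chi_{\M/F}(1)$ of the reduced characteristic polynomial. The recursion therefore specializes to \cite[Definition~1.1]{FV}, so that
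\[
Z^{\mathrm{top}}_\M(s)=\cZ_\M(1;-s,\dots,-s),\qquad Y^{\mathrm{top}}_\M(s)=\cY_\M(1;-s,\dots,-s).
\]

Fix any total order on $E$, and define the \emph{major index} of a word $\be$ relative to $\M$ by
\[
\maj_\M(\be)=\sum_{j\,:\,e_j>e_{j+1}}r_j(\be).
\]
As usual, $[k]_q=1+q+\dots+q^{k-1}$.

\begin{motivic}
For every ranked closure system $\M$, as power series in $\bx$,
\begin{align*}
\cZ_\M(q;\bx)&=\sum_{m\ge0}\ \sum_{\be\in E^m}q^{\maj_\M(\be)}\prod_{j=1}^m\frac{x_{e_j}}{[r_j(\be)]_q},\\
\cY_\M(q;\bx)&=\sum_{m\ge0}\ \sum_{\substack{\be\in E^m\\ \cl(\be)=E}}q^{\maj_\M(\be)}\prod_{j=1}^m\frac{x_{e_j}}{[r_j(\be)]_q}.
\end{align*}
\end{motivic}

The theorem of Ferroni and Vecchi is the case where $\M$ is a matroid, $q=1$, and $x_e=-s$. Proposition~\ref{prop:finite} sums these series to a finite formula. Earlier descriptions of the motivic zeta function use flags of flats weighted by characteristic polynomials \cite{JKU,MV} or, for oriented matroids, magnitude cohomology \cite{Koizumi}.

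Our second main result concerns the case $q=1$. For $\alpha\in\NN^E$, let $c(\alpha)=c_\M(\alpha)$ be the coefficient of $\bx^\alpha$ in $\cZ_\M(1;\bx)$. Write $|\alpha|=\sum_e\alpha_e$, $\alpha!=\prod_e\alpha_e!$, and $\rk\alpha=\rk(\supp\alpha)$. For $\kappa\in\NN^E$ and a real number $u\ge0$, put
\[
P^u_{\M,\kappa}(t,\by)=\sum_{\alpha\le\kappa}u^{\,r-\rk\alpha}\,c(\alpha)\,\frac{t^{|\alpha|}}{|\alpha|!}\,\frac{\by^{\kappa-\alpha}}{(\kappa-\alpha)!},
\]
with $0^0=1$. As $\kappa$ varies, these polynomials record all the coefficients of $\cZ_\M(1;\bx)$ when $u=1$, and all those of $\cY_\M(1;\bx)$ when $u=0$. The Lorentzian polynomials of Br\"and\'en and Huh \cite{BH} are recalled in Section~\ref{sec:lorentzian}.

\begin{lorentzian}
Let $\M$ be a ranked closure system.
\begin{enumerate}
\item[(i)] The polynomial $P^1_{\M,\kappa}$ is Lorentzian for all $\kappa$ if and only if $\M$ is a polymatroid. In that case $\kappa!\,P^1_{\M,\kappa}$ is the volume polynomial of a family of polytopes.
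\item[(ii)] If $\M$ is a matroid, then $P^u_{\M,\kappa}$ is Lorentzian for all $\kappa$ and all $0\le u\le1$.
\end{enumerate}
\end{lorentzian}

Let $A_m(\bx)$ and $B_m(\bx)$ be the parts of degree $m$ of $\cZ_\M(1;\bx)$ and $\cY_\M(1;\bx)$. For a matroid, the theorem implies that each of them is dually Lorentzian in the sense of \cite{RSW}. Statements of this kind are known for numerators of Segre zeta functions \cite{Aluffi,CidRuiz}. The theorem also compares parts of different degrees.

\begin{theorem}\label{thm:coefficientwise}
Let $1\le k\le l$. If $\M$ is a polymatroid, then $A_kA_l-A_{k-1}A_{l+1}$ has nonnegative coefficients. If $\M$ is a matroid, then so does $B_kB_l-B_{k-1}B_{l+1}$.
\end{theorem}

The inequalities in \cite{FV} compare one coefficient across different matroids. The next result relates consecutive coefficients of a single matroid. To our knowledge, even weak log-concavity was not known for either sequence.

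\begin{theorem}\label{thm:ratios}
Let $\M$ be a matroid of rank $r\ge2$, and write $Z^{\mathrm{top}}_\M(s)=\sum_ma_m(-s)^m$ and $Y^{\mathrm{top}}_\M(s)=\sum_mb_m(-s)^m$. Then, for every $m\ge1$,
\[
1<\frac{a_m^2}{a_{m-1}a_{m+1}}<\frac{m+1}{m},
\qquad
1<\frac{b_{r+m}^2}{b_{r+m-1}b_{r+m+1}}\le\frac{(m+1)(m+r-1)}{m(m+r)}.
\]
The first pair of bounds is optimal for every $m$, and the second for every $m$ and $r$.
\end{theorem}

Thus the word formula needs no matroid axiom, whereas log-concavity does. Once multiplicities $d\in\NN^E$ are allowed, log-concavity singles out the geometric lattices among the graded atomic ones.

\begin{theorem}\label{thm:characterization}
Let $\M$ be a ranked closure system in which every element has rank one. Then $\M$ is a matroid if and only if the sequence $(A_m(d))_{m\ge0}$ is log-concave for every $d\in\NN^E$.
\end{theorem}

Finally, the conjectures of Mengesha, Miranda, and Sun \cite{MMS} and of Kutler that were proved in \cite{FV} hold at the motivic level, and Kutler's lower bound has a matching upper bound. Let $a_m(\M;q)$ and $b_m(\M;q)$ be the coefficients of $\bigl(\frac{T-1}{q-1}\bigr)^m$ in $Z_\M(q,T)$ and $Y_\M(q,T)$.

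\begin{theorem}\label{thm:conjectures}
Let $\M$ be a matroid of rank $r\ge1$ on $n$ elements.
\begin{enumerate}
\item[(i)] We have $b_m(\M;q)=0$ for $m<r$, and $b_r(\M;q)$ is the number of bases of $\M$. If $r\ge2$, the truncation satisfies $a_m(\tr\M;q)=a_m(\M;q)$ for $m<r$.
\item[(ii)] Let $q\ge1$ be real and let $m\ge0$. If $\N$ is a matroid on $E$ with $\rk_\N\le\rk_\M$, then $a_m(\M;q)\le a_m(\N;q)$. Moreover,
\[
a_m(\U_{r,n};q)\le a_m(\M;q)\le a_m(\U_{1,n-r+1}\oplus\U_{r-1,r-1};q).
\]
\end{enumerate}
\end{theorem}

\section{The proof of the Motivic Master Theorem}

We first expand $Z_\M$ over sequences of subsets, and then turn these sequences into words.

\begin{proof}[Proof of the Motivic Master Theorem]
We compute in $\mathbb Q(q)[[\bx]]$, where $q^{\rk F}-\bT^F$ is invertible for every flat $F\ne\varnothing$. Give a sequence $(S_1,\dots,S_k)$ of nonempty subsets of $E$, with $k\ge0$, the weight
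\[
\prod_{i=1}^k\frac{\prod_{e\in S_i}(T_e-1)}{q^{\rk(S_1\cup\dots\cup S_i)}-1}.
\]
Let $V_G$ be the total weight of the sequences whose union has closure $G$. Then $W_F=\sum_{G\le F}V_G$ is the total weight of the sequences of subsets of the flat $F$. Clearing the last denominator and removing the last set of each nonempty sequence, we find
\[
\sum_{G\le F}(q^{\rk G}-1)V_G=W_F\sum_{\varnothing\ne S\subseteq F}\ \prod_{e\in S}(T_e-1)=(\bT^F-1)W_F.
\]
That is, $\bT^FW_F=\sum_{G\le F}q^{\rk G}V_G$. M\"obius inversion gives $\sum_{F\ge G}\chi_{\M/F}(q)=q^{r-\rk G}$, and hence
\[
\sum_{F}\chi_{\M/F}(q)\,\bT^FW_F=\sum_Gq^{\rk G}V_G\,q^{r-\rk G}=q^rW_E.
\]
This is the recursion of Definition~\ref{def:Z}. By induction on $|E|$ we get $W_F=Z_{\M|F}$ for all flats $F$, and M\"obius inversion then gives $V_E=Y_\M$.

Now list each $S_i$ in decreasing order and concatenate the lists. The sequences that produce a given word $\be\in E^m$ are obtained by cutting $\be$ after position $m$, after every position $j<m$ with $e_j\le e_{j+1}$, and after an arbitrary subset of the descents. A cut after position $j$ contributes $1/(q^{r_j(\be)}-1)$. So each descent $j$ contributes in total
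\[
1+\frac1{q^{r_j(\be)}-1}=\frac{q^{r_j(\be)}}{q^{r_j(\be)}-1}.
\]
The total weight attached to $\be$ is therefore $q^{\maj_\M(\be)}\prod_j(T_{e_j}-1)/(q^{r_j(\be)}-1)$. This proves both formulas.
\end{proof}

The following finite form lifts \cite[Proposition~4.4]{FV}. Call a word $\be=(e_1,\dots,e_k)$ \emph{strict} if the flats $F_i=\cl\{e_1,\dots,e_i\}$ increase strictly. For a matroid, strict words are ordered independent sets. Put $e_{k+1}=\infty$, a symbol larger than all of $E$, and
\[
C_i=\begin{cases}\{f\in F_i: f<e_i\text{ and }f>e_{i+1}\}&\text{if }e_i>e_{i+1},\\
\{f\in F_i: f<e_i\text{ or }f>e_{i+1}\}&\text{if }e_i<e_{i+1}.\end{cases}
\]

\begin{proposition}\label{prop:finite}
For every ranked closure system $\M$,
\[
Z_\M=\sum_{\be=(e_1,\dots,e_k)\ \mathrm{strict}}q^{\maj_\M(\be)}\prod_{i=1}^k\frac{(T_{e_i}-1)\,\bT^{C_i}}{q^{\rk F_i}-\bT^{F_i}},
\]
and $Y_\M$ is the sum of the terms with $F_k=E$. In the variables $\bx$ and at $q=1$, the term of $\be$ is $\prod_i x_{e_i}/\bigl(\rk F_i-\sum_{f\in F_i}x_f\bigr)$.
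\end{proposition}

\begin{proof}
Every word factors uniquely as $e_1\bw_1\cdots e_k\bw_k$, where $(e_1,\dots,e_k)$ is strict and $\bw_i$ is a word in $F_i$. Fix the strict word and an index $i$. Put $F=F_i$, $Q=q^{\rk F}$, $a=e_i$, and $b=e_{i+1}$. The positions of $e_i\bw_i$ contribute the factor $\frac{T_a-1}{Q-1}\Sigma$, where
\[
\Sigma=\sum_{\bw}Q^{\des(a\bw b)}\prod_j\frac{T_{w_j}-1}{Q-1}.
\]
Here $\bw$ runs over the words in $F$, and $\des$ counts descents.

Write $Q=1+(Q-1)$ at each descent. Then $\Sigma$ becomes a sum over the ways to cut $a\bw b$ into strictly decreasing pieces, in which a piece of length $p$ has the extra factor $(Q-1)^{p-1}$. If there are at least two pieces, then the first contributes $\bT^{F_{<a}}$, the last contributes $\bT^{F_{>b}}$, and each of the others contributes $(\bT^F-1)/(Q-1)$. These terms sum to
\[
\frac{Q-1}{Q-\bT^F}\,\bT^{F_{<a}}\,\bT^{F_{>b}}.
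\]
If $a<b$, there are no other terms, and $\bT^{F_{<a}}\bT^{F_{>b}}=\bT^{C_i}$. If $a>b$, then $\bT^{F_{<a}}\bT^{F_{>b}}=\bT^F\bT^{C_i}$, and the terms with a single piece add $(Q-1)\bT^{C_i}$. So $\Sigma$ equals $(Q-1)\bT^{C_i}/(Q-\bT^F)$ in the first case, and $Q$ times this in the second.
\end{proof}

We record three facts for later use. First, substitution into Definition~\ref{def:Z} shows that
\begin{equation}\label{eq:boolean}
\cZ_{\U_{r,r}}=\prod_e\frac{q-1}{q-T_e}=\prod_e\frac1{1-x_e},
\qquad
\cY_{\U_{r,r}}=\prod_e\frac{x_e}{1-x_e}.
\end{equation}
Second, $c(\alpha)$ is the sum of $\prod_jr_j(\be)^{-1}$ over the words that contain each letter $e$ exactly $\alpha_e$ times. Write $\one_S$ for the indicator vector of $S$, and put $c(S)=c(\one_S)$. Removing the last letter gives
\begin{equation}\label{eq:rec}
c(0)=1,\qquad \rk(\alpha)\,c(\alpha)=\sum_{e\in\supp\alpha}c(\alpha-\one_e).
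\end{equation}
Third, let $\M_\kappa$ be obtained from $\M$ by replacing each $e$ with $\kappa_e$ copies, the rank of a set of copies being the rank of its image in $E$. This operation preserves matroids and polymatroids. If $S$ contains exactly $\alpha_e$ copies of each $e$, then
\begin{equation}\label{eq:copies}
c_{\M_\kappa}(S)=\alpha!\,c_\M(\alpha).
\end{equation}

\section{The proof of the Lorentzian Master Theorem}\label{sec:lorentzian}

A homogeneous polynomial of degree $n\ge2$ with nonnegative coefficients is \emph{Lorentzian} if its support is M-convex and each of its partial derivatives of order $n-2$ is a quadratic form with at most one positive eigenvalue. In degrees $0$ and $1$ only nonnegativity is required, and the zero polynomial is allowed. We use the following results of \cite{BH}.
\begin{enumerate}
\item[(L1)] Lorentzian polynomials are closed under limits, partial derivatives, products, and linear substitutions with nonnegative coefficients (Theorems~2.10 and~2.25, Corollaries~2.11 and~2.32).
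\item[(L2)] The polynomial $\sum_ip_i\frac{t_1^i}{i!}\frac{t_2^{n-i}}{(n-i)!}$ is Lorentzian if and only if $(p_i)$ is nonnegative, log-concave, and without internal zeros (Example~2.26).
\item[(L3)] For nonempty compact convex sets $K_i\subseteq\RR^n$, the volume polynomial $\vol(\sum_it_iK_i)$ is Lorentzian (Theorem~4.1).
\end{enumerate}

Put
\[
H^u_\M(t,\by)=P^u_{\M,\one_E}(t,\by)=\sum_{S\subseteq E}u^{\,r-\rk S}\,c(S)\,\frac{t^{|S|}}{|S|!}\,\by^{E\setminus S}.
\]
By \eqref{eq:copies}, the polynomial $\kappa!\,P^u_{\M,\kappa}$ is obtained from $u^{r-\rk\kappa}H^u_{\M_\kappa}$ by identifying the variables of the copies of each element. Apart from the necessity of submodularity, it therefore suffices to prove the theorem for $H^u_\M$.

\subsection{The zeta function}
Let $\M$ be a polymatroid. For $v\in\RR^E_{\ge0}$, put
\[
\varphi(v)=\int_0^\infty\rk\{e:v_e>\tau\}\,d\tau,
\qquad
K=\{v\in\RR^E_{\ge0}:\varphi(v)\le1\}.
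\]
The function $\varphi$ is the Lov\'asz extension of $\rk$. It is nondecreasing in each coordinate, and it is convex because $\rk$ is submodular \cite{Lovasz}. Hence $K$ is a convex polytope, and $0\le v'\le v\in K$ implies $v'\in K$.

The next lemma combines two known ideas. Panzer \cite{Panzer} interprets similar sums over permutations as volumes of polar polytopes, and the dissection into orthants is a standard tool for anti-blocking bodies \cite{ASS}.

\begin{lemma}\label{lem:volume}
For $S\subseteq E$ we have $c(S)=|S|!\,\vol_S(K\cap\RR^S)=\int_{\RR^S_{>0}}\exp(-\varphi(v))\,dv$. For $t>0$ and $\by\ge0$,
\[
H^1_\M(t,\by)=\vol\Bigl(tK+\sum_{e\in E}y_e\,[-\one_e,0]\Bigr).
\]
\end{lemma}

\begin{proof}
The orthant $\RR^S_{\ge0}$ is subdivided into unimodular cones, one for each ordering $\be$ of $S$. The cone of $\be$ consists of the points $v=\sum_j\lambda_j\one_{\{e_1,\dots,e_j\}}$ with $\lambda_j\ge0$, and there $\varphi(v)=\sum_j\lambda_jr_j(\be)$. This cone contributes $\prod_jr_j(\be)^{-1}$ both to the normalized volume and to the integral, which proves the first claim.

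Let $v^+$ denote the positive part of $v\in\RR^E$. Since $K$ is closed downwards in $\RR^E_{\ge0}$, the Minkowski sum equals
\[
\{v\in\RR^E: v^+\in tK\text{ and }v_e\ge-y_e\text{ for all }e\}.
\]
The part of this set where $\supp v^+=S$ has volume $t^{|S|}\vol_S(K\cap\RR^S)\,\by^{E\setminus S}$. Summing over $S$ gives the second claim.
\end{proof}

\begin{proof}[Proof of the Lorentzian Master Theorem, part \textup{(i)}]
If $\M$ is a polymatroid, apply Lemma~\ref{lem:volume} to $\M_\kappa$ and use (L3).

Conversely, suppose that every $P^1_{\M,\kappa}$ is Lorentzian. Let $e\ne f$ and $\gamma\in\NN^E$. Take $\kappa=\gamma+2\one_e+2\one_f$, apply $\partial_t^{|\gamma|+2}$, and set all variables other than $y_e,y_f$ to zero. By (L1) and (L2),
\begin{equation}\label{eq:local}
c(\gamma+\one_e+\one_f)^2\ge c(\gamma+2\one_e)\,c(\gamma+2\one_f).
\end{equation}
If $\rk$ is not submodular, then there are a set $S$ and distinct $e,f\notin S$ with
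\begin{equation}\label{eq:violation}
\rk(S\cup e)+\rk(S\cup f)<\rk(S\cup\{e,f\})+\rk S.
\end{equation}
This forces $e,f\notin\cl(S)$. Take $S$ minimal, so that no element of $S$ lies in the closure of the others, and put $D=S\cup\{e,f\}$. For $R\subseteq S$, the function $\rho_R(X)=\rk(X\cup R)-\rk R$ is then positive on nonempty sets $X\subseteq D\setminus R$. Define $c_R$ on $\NN^{D\setminus R}$ by \eqref{eq:rec}, with $\rho_R$ in place of $\rk$. Thus $c_\varnothing$ is the restriction of $c$ to $\NN^D$.

Let $g\in S\setminus R$. For $\alpha\in\NN^{D\setminus(R\cup g)}$, put $v_N(\alpha)=\rho_R(g)^Nc_R(\alpha+N\one_g)$. Then $v_N(0)=1$, and for $N\ge1$,
\[
\rho_R(\supp\alpha\cup g)\,v_N(\alpha)=\rho_R(g)\,v_{N-1}(\alpha)+\sum_{h\in\supp\alpha}v_N(\alpha-\one_h).
\]
For $\alpha\ne0$ we have $\rho_R(\supp\alpha\cup g)-\rho_R(g)=\rho_{R\cup g}(\supp\alpha)>0$. By induction on $|\alpha|$, the sequence $v_N(\alpha)$ therefore converges as $N\to\infty$, and its limit is $c_{R\cup g}(\alpha)$. So the inequalities \eqref{eq:local} pass from $c_R$ to $c_{R\cup g}$, and eventually to $c_S$. For $\gamma=0$ we obtain
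\[
\frac1{\rho_S(\{e,f\})}\Bigl(\frac1{\rho_S(e)}+\frac1{\rho_S(f)}\Bigr)\ge\frac1{\rho_S(e)\rho_S(f)},
\]
which contradicts \eqref{eq:violation}.
\end{proof}

\subsection{The M\"obius transform}
For $u<1$ we compare quadratic forms with the case $u=1$. The parameter $u$ is modeled on that of the multivariate Tutte polynomial in \cite{BH}.

\begin{proof}[Proof of the Lorentzian Master Theorem, part \textup{(ii)}]
By (L1) we may assume that $u>0$. We use induction on $n=|E|$, the cases $n\le1$ being trivial. The support of $H^u_\M$ is that of $H^1_\M$, so it is M-convex by part~(i). Let $\nu(X)=r-\rk(E\setminus X)$, which is the nullity of $X$ in the dual matroid $\M^*$. The derivative $\partial_{y_e}H^u_\M=u^{\nu(e)}H^u_{\M\setminus e}$ is Lorentzian by induction. It remains to show that
\[
Q_u=\partial_t^{\,n-2}H^u_\M=c(E)\frac{t^2}2+\sum_eu^{\nu(e)}c(E\setminus e)\,ty_e+\sum_{e<f}u^{\nu(\{e,f\})}c(E\setminus\{e,f\})\,y_ey_f
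\]
has at most one positive eigenvalue. For $Q_1$ this holds by part~(i).

We have $\nu(\{e,f\})=\nu(e)+\nu(f)$ unless $\{e,f\}$ is a circuit of $\M^*$. In that case $\nu(e)=\nu(f)=0$ and $\nu(\{e,f\})=1$. Let $D$ run over the parallel classes of $\M^*$ with at least two elements. Every permutation of $D$ is an automorphism of $\M$, so $c(E\setminus\{e,f\})$ has the same value $c_D>0$ for all distinct $e,f\in D$. Replacing each $y_e$ by $u^{-\nu(e)}y_e$ turns $Q_u$ into
\[
\widetilde Q=Q_1-(1-u)\sum_Dc_D\sum_{\substack{e,f\in D\\e<f}}y_ey_f.
\]

Let $W$ be the space of vectors $(t,\by)$ with $\by$ constant on each $D$. Let $W_D$ be the space of vectors supported on the coordinates in $D$ and having sum zero. The whole space is $W\oplus\bigoplus_DW_D$. The permutations of $D$ preserve $\widetilde Q$, average to zero on $W_D$, and fix the other summands pointwise. Hence this decomposition is orthogonal for $\widetilde Q$.

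On $W_D$ we have $\widetilde Q=uc_D\sum_{e<f}y_ey_f=-\frac12uc_D\sum_ey_e^2\le0$. On $W$ we have $\widetilde Q\le Q_1$, so $W$ contains no plane on which $\widetilde Q$ is positive definite. Thus $\widetilde Q$ has at most one positive eigenvalue.
\end{proof}

\section{Applications of the Master Theorems}

\subsection{Coefficientwise log-concavity}
We multiply two copies of a Lorentzian polynomial and extract a coefficient. This follows the approach to Dowling's conjecture on independent sets in \cite{ACDEHW,CCLW}.

\begin{proof}[Proof of Theorem~\ref{thm:coefficientwise}]
Put $N=k+l$ and fix $\beta\in\NN^E$ with $|\beta|=N$. Let $p_i$ be the coefficient of $\bx^\beta$ in $A_iA_{N-i}$, and let $E'$ be the ground set of $\M_\beta$. By \eqref{eq:copies},
\[
\beta!\,p_i=\sum_{S\subseteq E',\ |S|=i}c_{\M_\beta}(S)\,c_{\M_\beta}(E'\setminus S).
\]
Differentiate $H^1_{\M_\beta}(t_1,\by)\,H^1_{\M_\beta}(t_2,\by)$ once in each $y_e$ with $e\in E'$, and set $\by=0$. The result is
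\[
\beta!\sum_{i=0}^Np_i\,\frac{t_1^i}{i!}\,\frac{t_2^{N-i}}{(N-i)!}.
\]
By (L1) and (L2), the sequence $(p_i)$ is log-concave without internal zeros, hence unimodal. Since $p_i=p_{N-i}$ and $k\le N/2$, we get $p_{k-1}\le p_k$, as required.

Now let $\M$ be a matroid. If $\rk\beta<r$, then $\bx^\beta$ occurs in no product $B_iB_{N-i}$. Otherwise the same argument applies, with $H^0_{\M_\beta}$ in place of $H^1_{\M_\beta}$.
\end{proof}

\subsection{Optimal bounds for consecutive coefficients}
The upper bound for $Z^{\mathrm{top}}_\M$ rests on a correlation inequality.

\begin{lemma}\label{lem:supermodular}
If $\M$ is a polymatroid, then $c(S)\,c(S')\le c(S\cup S')\,c(S\cap S')$ for all $S,S'\subseteq E$.
\end{lemma}

\begin{proof}
We use the four functions theorem of Ahlswede and Daykin, in the form \cite[Theorem~2.1]{KR}: if nonnegative measurable functions on $\RR^E_{\ge0}$ satisfy $f_1(v)f_2(v')\le f_3(v\vee v')f_4(v\wedge v')$, then $\int f_1\int f_2\le\int f_3\int f_4$ for any product of $\sigma$-finite measures.

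On each coordinate take the Lebesgue measure plus a unit mass at $0$. Let $f_X(v)$ be $\exp(-\varphi(v))$ if $\supp v=X$, and $0$ otherwise. Then $\int f_X=c(X)$ by Lemma~\ref{lem:volume}. Submodularity, applied to level sets, gives $\varphi(v\vee v')+\varphi(v\wedge v')\le\varphi(v)+\varphi(v')$. So the theorem applies to $f_S$, $f_{S'}$, $f_{S\cup S'}$, and $f_{S\cap S'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratios}]
We have $a_m=A_m(\one_E)$ and $b_m=B_m(\one_E)$. Let $h_m$ denote the complete homogeneous symmetric polynomial of degree $m$.

\emph{Lower bounds.} Choose a basis $I$ and distinct $e,f\in I$. By \eqref{eq:boolean}, setting the variables outside $I$ to zero turns $A_m$ into $h_m$ and $B_{r+m}$ into $\bx^Ih_m$. The coefficient of $x_e^mx_f^m$ in $h_m^2-h_{m-1}h_{m+1}$ is $1$. So $A_m^2-A_{m-1}A_{m+1}$ and $B_{r+m}^2-B_{r+m-1}B_{r+m+1}$ are nonzero. By Theorem~\ref{thm:coefficientwise} they are positive at $\one_E$.

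\emph{The upper bound for $a_m$.} If a word $\be$ contains each letter $e$ exactly $\alpha_e$ times, put $\omega(\be)=\alpha!\,c(\alpha)$. Then $m!\,a_m=\sum_{\be\in E^m}\omega(\be)$. Let $\be\in E^{m-1}$ and $e,f\in E$. Regard the $m+1$ letters of the word $\be ef$ as distinct copies. Lemma~\ref{lem:supermodular} and \eqref{eq:copies} give
\[
\omega(\be e)\,\omega(\be f)\le\omega(\be)\,\omega(\be ef).
\]
This is strict when all the letters coincide, since $m!^2<(m-1)!\,(m+1)!$. Summing and applying the Cauchy--Schwarz inequality, we obtain the desired bound:
\[
(m+1)!\,a_{m+1}>\sum_{\be\in E^{m-1}}\frac{\bigl(\sum_e\omega(\be e)\bigr)^2}{\omega(\be)}\ge\frac{(m!\,a_m)^2}{(m-1)!\,a_{m-1}}.
\]

\emph{The upper bound for $b_m$.} By Proposition~\ref{prop:finite},
\[
b_{r+m}=\frac1{r!}\sum_{\text{ordered bases}}h_m\Bigl(\frac{|F_1|}1,\dots,\frac{|F_r|}r\Bigr).
\]
By Dirichlet's integral, $h_m(\lambda_1,\dots,\lambda_r)/\binom{m+r-1}m$ is the mean of $(\sum_i\lambda_iv_i)^m$ over the standard simplex in $\RR^r$. Hence $b_{r+m}/\binom{m+r-1}m$ is the moment sequence of a positive measure on $\RR_{>0}$. By Cauchy--Schwarz it is log-convex, which is the stated bound.

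\emph{Optimality.} For $\U_{1,d}\oplus\U_{r-1,r-1}$, formula \eqref{eq:boolean} gives $a_m=b_{r+m}/d=h_m(d,1,\dots,1)$. As $d\to\infty$, both ratios tend to $1$. For $d=1$ both equal $\frac{(m+1)(m+r-1)}{m(m+r)}$, and this tends to $\frac{m+1}m$ as $r\to\infty$.
\end{proof}

\subsection{A characterization of matroids}

\begin{proof}[Proof of Theorem~\ref{thm:characterization}]
One direction follows from Theorem~\ref{thm:coefficientwise}. For the other, suppose first that $\rk S\le|S|$ for all $S$. Every flat $F$ is the closure of at most $\rk F$ elements, so $\rk(F\cup e)\le\rk F+1$. Also, $\rk(S\cup e)=\rk(S\cup f)=\rk S$ implies $e,f\in\cl(S)$, and hence $\rk(S\cup\{e,f\})=\rk S$. These are Whitney's rank axioms, so $\M$ is a matroid.

If $\M$ is not a matroid, we can therefore choose a minimal set $S$ with $\rk S>|S|$. Put $k=|S|\ge2$ and $\rk S=k+\delta$, where $\delta\ge1$. No element of $S$ lies in the closure of the others, so $\rk$ is strictly increasing on subsets of $S$. By minimality, $\rk X=|X|$ for all $X\subsetneq S$. The formula of Proposition~\ref{prop:finite} for $\M|S$ thus differs from that for $\U_{k,k}$ only in the last denominator of the words of length $k$. With \eqref{eq:boolean} this gives
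\[
\cZ_{\M|S}(1;\bx)=\Bigl(1-\frac{\delta\,\bx^S}{k+\delta-\sum_{e\in S}x_e}\Bigr)\prod_{e\in S}\frac1{1-x_e}.
\]
Take $d=(3,2,\dots,2)$ on $S$ and $d=0$ elsewhere. Then
\[
\sum_mA_m(d)z^m=\frac{g(z)}{(1-3z)(1-2z)^{k-1}},
\qquad
g(z)=1-\frac{3\delta z\,(2z)^{k-1}}{k+\delta-(2k+1)z}.
\]
The pole of $g$ is larger than $1/2$, and
\[
g(1/3)=1-\frac{\delta\,(2/3)^{k-1}}{\delta+(k-1)/3}>0,
\qquad
g(1/2)=-\frac{\delta+1}{2\delta-1}<0.
\]
By partial fractions, $A_m(d)=C3^m+\varepsilon_m$ with $\varepsilon_m\sim C'm^{k-2}2^m$ and $C,C'>0$. Consequently,
\begin{align*}
A_{m-1}(d)A_{m+1}(d)-A_m(d)^2&=C3^{m-1}(\varepsilon_{m+1}-6\varepsilon_m+9\varepsilon_{m-1})+O(\varepsilon_m^2)\\
&\sim\tfrac12\,C3^{m-1}\varepsilon_m.
\end{align*}
So log-concavity fails for all large $m$.
\end{proof}

\subsection{Truncations, weak maps, and extremal matroids}

\begin{proof}[Proof of Theorem~\ref{thm:conjectures}]
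(i) A spanning word has length at least $r$, and those of length $r$ are the ordered bases. For these, $\maj_\M$ is the usual major index. Each basis therefore contributes $1$, by MacMahon's identity $\sum_\sigma q^{\maj(\sigma)}=[1]_q\cdots[r]_q$. For a word of length less than $r$, truncation changes none of the ranks $r_j(\be)$.

(ii) Position $j$ of a word contributes $q^k/[k]_q=1/(q^{-1}+\dots+q^{-k})$ if it is a descent, and $1/[k]_q$ otherwise, where $k=r_j(\be)$. Both expressions are positive and decreasing in $k$. This proves monotonicity, and with it the lower bound.

For the upper bound, choose a maximal chain of flats $F_0<\dots<F_r$. Let $\N$ be the direct sum of the rank-one matroids on the sets $F_i\setminus F_{i-1}$, and let $d_i$ be their sizes. Elements from distinct layers are independent in $\M$, so $\rk_\N\le\rk_\M$. Put $z=\frac{T-1}{q-1}$ and $f_d=\bigl(1-\frac{T^d-1}{q-1}\bigr)^{-1}$. By \eqref{eq:boolean} with $T_i=T^{d_i}$, we have $Z_\N(q,T)=\prod_if_{d_i}$. For $a,b\ge1$, a direct computation gives
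\[
f_{a+b-1}f_1-f_af_b=f_af_bf_{a+b-1}f_1\cdot qT\cdot\frac{T^{a-1}-1}{q-1}\cdot\frac{T^{b-1}-1}{q-1}.
\]
For $q\ge1$, every factor on the right has nonnegative coefficients in $z$. Applying this $r-1$ times bounds $\prod_if_{d_i}$ coefficientwise by $f_{n-r+1}f_1^{\,r-1}$, as required.
\end{proof}

\section{Final remarks}

\subsection{The limits of log-concavity}
We have seen that submodularity cannot be dropped. Three other natural extensions also fail.

First, the motivic coefficients need not be log-concave for any $q>1$. For $\U_{1,2}$ they begin $1,\ 2,\ q+3$. Simple matroids do no better. For $\U_{2,n}$, the limits of $a_m(\U_{2,n};q)/n^m$ as $n\to\infty$ are $1$, $\frac12$, and $\frac{[3]_q}{6[2]_q}$ for $m=1,2,3$, and the last of these exceeds $\frac14$ when $q>1$.

Second, the range $u\le1$ is optimal. For $\U_{1,1}$ and $\kappa=2$ we have $P^u_{\M,\kappa}=\frac12t^2+ty+\frac u2y^2$, which is positive definite when $u>1$.

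Third, Theorem~\ref{thm:coefficientwise} says that the $2\times2$ minors of the Toeplitz matrix $(A_{j-i})$ have nonnegative coefficients. This does not extend to $3\times3$ minors, even numerically. For $\U_{2,3}$ with one element doubled,
\[
Z^{\mathrm{top}}_\M(-z)=\frac{1-z-z^2}{(1-z)(1-2z)^2}=1+4z+11z^2+27z^3+63z^4+\cdots,
\]
and $\det(a_{2+j-i})_{1\le i,j\le3}=-1$.

\subsection{Poles}
Let $\M$ be a matroid of rank at least two. By Proposition~\ref{prop:finite}, the series $\sum_ma_mz^m$ has radius of convergence $\min_{F\ne\varnothing}\rk F/|F|$. Theorem~\ref{thm:ratios} shows that the ratios $a_m/a_{m+1}$ increase strictly to this number, whose negative is the largest pole of $Z^{\mathrm{top}}_\M(s)$. Our results do not decide which of the other candidate poles cancel, a question discussed in \cite{vdV} and \cite[Remark~4.5]{FV}.

\end{document}
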